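\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{problem*}{Open Problem}
\newcommand{\Z}{\mathbb{Z}}

\title{Computability and Subadditivity Determine the Block Complexity of Minimal Multidimensional Shifts of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d\ge2$ we determine, up to a constant factor, which functions are the logarithm of the block complexity of an infinite minimal shift of finite type on $\Z^d$. They are the computable non-decreasing functions with $g(n)\ge\log n$ and $g(2n)\le 2^{d-1}g(n)$. As a consequence, we characterize the lower and upper entropy dimensions of minimal shifts of finite type in every dimension. This settles the planar case, which was not covered by the three-dimensional theorem of Gangloff and Sablik. We also find all exponents of polynomial growth of minimal shifts of finite type on $\Z^2$.
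\end{abstract}

\section{Introduction}

A \emph{shift of finite type} (SFT) on $\Z^d$ is the set of all colorings of the grid that avoid a given finite list of patterns. The simplest way to measure such a set $X$ is to count the patterns of size $n\times\dots\times n$ that occur in it. Their number $P_X(n)$ is the \emph{block complexity} of $X$. Three kinds of conjugacy invariants are usually extracted from this function:
\begin{itemize}
\item the \emph{entropy}, which is the limit of $\log P_X(n)/n^d$;
\item the lower and upper \emph{entropy dimensions}, which are the lower and upper limits of $\log\log P_X(n)/\log n$;
\item the lower and upper \emph{polynomial exponents}, which are the lower and upper limits of $\log P_X(n)/\log n$.
\end{itemize}
On $\Z$, the complexity of an SFT grows either exponentially or as an integer power of $n$. For $d\ge2$ the possible growth is governed by computability theory. Hochman and Meyerovitch \cite{hm} proved that the entropies of multidimensional SFTs are exactly the non-negative reals that are computable from above. Meyerovitch \cite{mey} then described the entropy dimensions, and studied the polynomial exponents, in terms of the arithmetical hierarchy of real numbers.

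\bigskip
\noindent\textbf{Minimal shifts.}
A shift is \emph{minimal} if all its configurations contain the same finite patterns. The usual way to produce a prescribed complexity is to mark a set of cells and let each of them choose a bit freely. Minimality rules this out: in a minimal SFT one cannot change a configuration in finitely many cells. In particular, the entropy is zero. Still, the complexity can behave in quite different ways.

\begin{example}[low complexity]
Self-similar aperiodic tilings of the plane have block complexity of order $n^2$. For an infinite minimal SFT on $\Z^2$ nothing smaller is possible, by a theorem of Cyr and Kra \cite{ck}.
\end{example}

\begin{example}[high complexity]
Durand and Romashchenko \cite{dr} constructed a minimal SFT on $\Z^2$ in which all $n\times n$ patterns have Kolmogorov complexity $\Omega(n)$. For this shift $\log P_X(n)=\Theta(n)$, which is the largest possible order.
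\end{example}

What can happen between these extremes? Gangloff and Sablik \cite{gs} proved that the entropy dimensions of minimal SFTs on $\Z^3$ (when the lower and upper ones coincide) are exactly the limit-computable numbers in $[0,2]$. Their construction makes essential use of the third dimension. To our knowledge, the planar case has remained open, and the possible growth rates of $\log P_X(n)$ were not known for any $d\ge2$.

In this paper we answer both questions. We show that, besides the trivial lower bound $\log n$, there are only two restrictions on the order of growth of $\log P_X(n)$. It must be computable, and it must be subadditive with respect to the area of the boundary of a cube. No bound on the time of computation is needed. For instance, minimal SFTs on $\Z^2$ can have complexity $2^{\Theta(\sqrt n)}$, or $2^{\Theta(\log^2 n)}$, or $n^{\pi+o(1)}$.

\begin{remark}
We use the fixed-point tile sets of Durand, Romashchenko, and Shen \cite{drs}, which go back to G\'acs \cite{gacs}. The method of passing embedded bits up the hierarchy is also taken from \cite{drs}. To obtain minimality we use the \emph{slots} of \cite{dr}, aligned with the embedded data as in that paper. It is proven in \cite{dr} that every minimal effective shift on $\Z$ is simulated by a minimal SFT on $\Z^2$. That statement bounds the complexity of the SFT from below, whereas we need a matching bound from above.

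Two features of our construction make this possible for all admissible growth rates. First, a macro-tile keeps track only of the embedded bits that are not yet determined on its level. So the zoom factors, and with them the complexity of the auxiliary structure, can be as small as the target allows. Second, the values of the target function are guessed by the tiles and verified only on much higher levels.
\end{remark}

The paper has the following plan. Section~\ref{s:prelim} fixes the terminology. In Section~\ref{s:main} we state the main results and reduce them to one construction, which is carried out in Section~\ref{s:construction}. The appendices contain the proof of the necessary conditions, which relies on known arguments, and the geometry of a macro-tile.

\section{Preliminaries}\label{s:prelim}

\paragraph{Shift spaces}
All shifts are non-empty, and all logarithms are binary. A pattern is \emph{admissible} in $X$ if it occurs in a configuration of $X$. Thus $X$ is minimal if and only if every admissible pattern occurs in every configuration. We put $D=d-1$ and write a cell of $\Z^d$ as $(x,y)$, with $x\in\Z$ and $y=(y_1,\dots,y_D)\in\Z^D$. The cells with a fixed $y$ form a \emph{line}.

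\paragraph{Tiles}
A \emph{tile} is a unit cube with a color on each of its $2d$ faces. We allow it to carry additional data. In a \emph{tiling}, adjacent tiles have the same color on their common face. A \emph{block} is the cube $[0,N)^d$. Its cells with all coordinates in $[1,N-2]$ are \emph{interior}, and the others form the \emph{border}.

\paragraph{Computable reals}
A real number belongs to $\Sigma_2$ if it is the lower limit of a computable sequence of rationals, and to $\Pi_2$ if it is the upper limit of such a sequence. The numbers in $\Sigma_2\cap\Pi_2$ are exactly the limits of computable sequences of rationals \cite{zw}.

\section{Minimal shifts realize every computable subadditive growth}\label{s:main}

\begin{theorem}\label{th:main}
Let $d\ge2$. For a positive function $f$ the following are equivalent:
\begin{itemize}
\item[(i)] there is an infinite minimal SFT $X$ on $\Z^d$ with $\log P_X(n)=\Theta(f(n))$;
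\item[(ii)] $f(n)=\Theta(g(n))$ for some computable non-decreasing function $g$ with positive integer values such that $g(n)\ge\log n$ and $g(2n)\le2^{d-1}g(n)$ for all $n\ge1$.
\end{itemize}
\end{theorem}

The necessity of (ii) follows from the next proposition, proven in Appendix~\ref{a:necessary}.

\begin{proposition}\label{p:necessary}
Let $X$ be an infinite minimal SFT on $\Z^d$. Then
\begin{itemize}
\item[(a)] the function $P_X$ is computable;
\item[(b)] $P_X(n)\ge n+1$ for all $n$;
\item[(c)] there is a constant $C$ such that $\log P_X(n)\le C(n/m)^{d-1}\log P_X(m)$ for all $m\le n$.
\end{itemize}
\end{proposition}

For the sufficiency it is convenient to specify a function by its values at the powers of two.

\begin{definition}
A \emph{profile} is a sequence of positive integers $s_0,s_1,\dots$ with $s_j\le s_{j+1}\le2s_j$. Let $\varphi$ be the piecewise linear function with $\varphi(0)=0$ and $\varphi(2^j)=s_j$. The \emph{function of the profile} is $G(t)=\lceil\varphi(t)\rceil$, defined for integers $t\ge0$.
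\end{definition}

The function $\varphi$ is non-decreasing, and $\varphi(t)/t$ is non-increasing because $s_{j+1}\le 2s_j$. Hence $G$ is non-decreasing and subadditive:
\begin{equation}\label{eq:sub}
G(t+t')\le G(t)+G(t').
\end{equation}

\begin{theorem}\label{th:construction}
Let $d\ge2$, and let $G$ be the function of a computable profile $(s_j)$. There is an infinite minimal SFT $X$ on $\Z^d$ such that
\begin{itemize}
\item[(i)] $\log P_X(n)=\Theta\big(G(n^{D})+\log n\big)$, and
\item[(ii)] if the differences $s_{j+1}-s_j$ are bounded, then $\log P_X(n)=d\log n+G(n^{D})+O(\log\log n)$.
\end{itemize}
\end{theorem}

We postpone the proof to Section~\ref{s:construction} and first derive the consequences.

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i)$\Rightarrow$(ii). Let $F(n)=\lceil\log P_X(n)\rceil$ and $t_j=\min_{i\le j}2^{D(j-i)}F(2^i)$. This sequence is computable by Proposition~\ref{p:necessary}(a). Since $t_{j+1}=\min\{2^Dt_j,F(2^{j+1})\}$, we have $t_j\le t_{j+1}\le2^Dt_j$. Part~(b) gives $t_j\ge j+1$, and part~(c) gives $t_j=\Theta(F(2^j))$. So $g(n)=t_{\lfloor\log n\rfloor}$ has the required properties.

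(ii)$\Rightarrow$(i). Put $s_{Dj+e}=\min\{2^eg(2^j),\,g(2^{j+1})\}$ for $0\le e<D$. This is a computable profile with $G(n^D)=\Theta(g(n))$, and Theorem~\ref{th:construction}(i) applies.
\end{proof}

\begin{corollary}\label{c:dim}
Let $d\ge2$. The numbers $\alpha$ and $\beta$ are the lower and upper entropy dimensions of an infinite minimal SFT on $\Z^d$ if and only if $0\le\alpha\le\beta\le d-1$, $\alpha\in\Sigma_2$, and $\beta\in\Pi_2$.
\end{corollary}

For $d=3$ and $\alpha=\beta$ this is the theorem of \cite{gs}.

\begin{corollary}\label{c:poly}
The real numbers $\alpha$ and $\beta$ are the lower and upper polynomial exponents of an infinite minimal SFT on $\Z^2$ if and only if $2\le\alpha\le\beta$, $\alpha\in\Sigma_2$, and $\beta\in\Pi_2$.
\end{corollary}

Both corollaries use a simple observation.

\begin{lemma}\label{l:averages}
Let $M$ be a positive integer, $0\le\alpha\le\beta\le M$, $\alpha\in\Sigma_2$, and $\beta\in\Pi_2$. There is a computable sequence of rationals $c_i\in[0,M]$ whose sums $S_j=c_0+\dots+c_{j-1}$ satisfy $\liminf S_j/j=\alpha$ and $\limsup S_j/j=\beta$.
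\end{lemma}

\begin{proof}
We first find a computable sequence $b_t\in[0,M]$ with lower limit $\alpha$ and upper limit $\beta$. If $\alpha=\beta$, it exists by \cite{zw}. Otherwise we fix a rational $\gamma\in(\alpha,\beta)$, truncate a sequence with lower limit $\alpha$ to $[0,\gamma]$, truncate a sequence with upper limit $\beta$ to $[\gamma,M]$, and interleave the two.

Now let $c_0=0$ and $c_i=b_t$ for $t!\le i<(t+1)!$. The average $S_j/j$ at $j=(t+1)!$ equals $b_t+o(1)$. For $t!\le j\le(t+1)!$ it lies between $b_t$ and the average at $t!$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:dim}]
The conditions are necessary by Proposition~\ref{p:necessary}(a) and by part~(c) with $m=1$. Conversely, apply Lemma~\ref{l:averages} to $\alpha/D$ and $\beta/D$ with $M=1$, and take the profile $s_j=2^{\lfloor S_j\rfloor}$. By Theorem~\ref{th:construction}(i),
\[
\frac{\log\log P_X(n)}{\log n}=D\,\frac{S_j}{j}+o(1),\qquad\text{where } j=\lfloor D\log n\rfloor. \qedhere
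\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:poly}]
Cyr and Kra \cite{ck} proved that a configuration on $\Z^2$ with at most $n^2/2$ patterns of size $n\times n$, for some $n$, has a non-zero period. An SFT on $\Z^2$ that contains such a configuration contains a doubly periodic one, so if it is minimal, it is finite. Hence $\alpha\ge2$. The other necessary conditions follow from Proposition~\ref{p:necessary}(a).

Conversely, apply Lemma~\ref{l:averages} to $\alpha-2$ and $\beta-2$ with an integer $M\ge\beta$. The sequence $s_j=M+\lfloor S_j\rfloor$ is a profile with differences at most $M$, and Theorem~\ref{th:construction}(ii) gives the required exponents.
\end{proof}

\section{A minimal shift with prescribed complexity}\label{s:construction}

In this section we prove Theorem~\ref{th:construction}. Let us first explain the idea. Every configuration splits into macro-tiles of levels $0,1,2,\dots$ Every line carries a few bits, constant along the line. On level $k$ most of the bits that cross a macro-tile are already prescribed, as in a Toeplitz sequence, and only $h_k$ of them are still free. The numbers $h_k$ follow the function $G$, and the free bits are responsible for the complexity. Every combination of them is prescribed somewhere on a higher level, so they do not spoil minimality. The computations that enforce all this might create patterns that occur only once. To prevent this, we keep in each macro-tile a spare copy of every tile that could take part in its computation.

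\subsection{Parameters and words}

Let $K$ be a large constant with $s_0\le 2^K$. Put $L_0=\lambda_0=1$ and define
\begin{equation}\label{eq:param}
\begin{gathered}
h_k=G(\lambda_k),\qquad m_k=K+\lceil\log\lambda_k\rceil,\qquad
N_k=8+2^{\lceil\log(h_km_k^K)\rceil},\\
L_{k+1}=N_kL_k,\qquad \lambda_{k+1}=(N_k-8)^D\lambda_k .
\end{gathered}
\end{equation}
By \eqref{eq:sub} we have $h_k\le s_0\lambda_k\le2^{m_k}$. Also $m_k\ge K+k$, so the sum of all $1/N_k$ is small. Hence, for large $K$,
\begin{equation}\label{eq:bounds}
\log N_k\le m_k^2,\qquad m_{k+1}\le m_k^3,\qquad L_k^D/2\le\lambda_k\le L_k^D .
\end{equation}
These bounds hold for every profile that starts with $s_0$.

A \emph{word of level $k$} is a string $u=u(0)\dots u(h_k-1)$ of $h_k$ bits. We now explain how a word of level $k+1$ generates a word of level $k$ for each line $y\in[0,N_k)^D$ of a block.

Let $Q=[4,N_k-5]^D$. The side of this cube is a power of two. The \emph{rank} of $y\in Q$ is obtained by interleaving the binary digits of $y_1-4,\dots,y_D-4$. Thus the ranks in every dyadic subcube of $Q$ form an interval. (For $d=2$ the rank is just $y-4$.)

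\begin{definition}
An \emph{entry} is a pair $(y,i)$ with $y\in[0,N_k)^D$ and $0\le i<h_k$. It is \emph{open} if $y\in Q$ and
\[
G(r\lambda_k)+i<G((r+1)\lambda_k),
\]
where $r$ is the rank of $y$. In this case $G(r\lambda_k)+i$ is the \emph{number} of the entry. All other entries are \emph{closed}. The \emph{value} of a closed entry $(y,i)$ is the binary digit of weight $2^i$ in $k$ if $y=(3,\dots,3)$, and is $0$ otherwise.
\end{definition}

By \eqref{eq:sub}, $G((r+1)\lambda_k)-G(r\lambda_k)\le h_k$. So the numbers of the open entries run through $0,\dots,h_{k+1}-1$, each exactly once. For a word $U$ of level $k+1$ we define the word $U^y$ of level $k$ by
\[
U^y(i)=\begin{cases}U(j)&\text{if $(y,i)$ is open and has number $j$,}\\ \text{the value of $(y,i)$}&\text{if $(y,i)$ is closed.}\end{cases}
\]
We note three properties.
\begin{itemize}
\item[(W1)] If $y$ has rank $0$, then $U^y$ consists of the first $h_k$ letters of $U$.
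\item[(W2)] If $y$ has a coordinate outside $[3,N_k-4]$, then all entries $(y,i)$ are closed and have value $0$.
\item[(W3)] The lines with ranks in an interval of length $t$ contain at most $G(t\lambda_k)$ open entries. For the initial interval, equality holds.
\end{itemize}

\subsection{The tile sets}

We fix a universal Turing machine $\mathcal U$ with polynomial overhead. For a line $y$ of a block, let $\sigma(y)$ be the nearest point of $[2,N-3]^D$. By (W2), either $\sigma(y)=y$, or all entries of both lines are closed with value $0$. In particular,
\begin{equation}\label{eq:sigma}
U^{\sigma(y)}=U^y .
\end{equation}
The next lemma describes the usual wires and computation zone of \cite{drs}, together with a placement of slots. It is proven in Appendix~\ref{a:layout}.

\begin{lemma}\label{l:layout}
There are a constant $c$ and a finite set $\Theta$ of tiles, called \emph{roles} and including a \emph{blank} role, with the following property. Let $cq\le T\le N/c$, with $N$ even. Then the cells of the block $[0,N)^d$ can be divided into \emph{active} cells, \emph{passive} cells, and \emph{slots}, and each active cell $p$ can be given a set $\Theta(p)\subseteq\Theta$, so that the following hold.
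\begin{itemize}
\item[(L1)] Given a string $z$ of length at most $T/2$, some interior passive cells, the \emph{emitters}, get roles that spell $z$. The other passive cells and the slots count as blank. Each face of the block contains $q$ active cells, the \emph{ports}, placed in the same way on opposite faces. Consider the assignments of roles from $\Theta(p)$ to the active cells that match on all inner faces of the block. Each of them shows strings $c_1,\dots,c_{2d}\in\{0,1\}^q$ at the ports and is blank on the rest of the surface. For given $z,c_1,\dots,c_{2d}$ there is exactly one such assignment if $\mathcal U$ accepts $(z,c_1,\dots,c_{2d})$ within $T$ steps, and none otherwise.
\item[(L2)] All border cells except the ports are passive and blank. A port belongs to only one face of the block, and its role is determined by the bit it shows.
\item[(L3)] Every slot has first coordinate at least $N/16$. The cubes of side $3$ centered at the slots are disjoint and consist of interior cells. Apart from the centers, these cells are passive and blank. Each slot is labeled by a pair $(p,\theta)$, where $p=(x,y)$ is active and $\theta\in\Theta(p)$, and the slot lies on the line $\sigma(y)$. Every such pair labels some slot.
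\item[(L4)] Given $q,T,N$ and a cell, all these data for the cell are computable in time polynomial in $\log N$.
\end{itemize}
\end{lemma}

We use the lemma with $N=N_k$, $q=m_k^{20}$, and $T=m_k^a$, where the constant $a<K$ is fixed below.

\paragraph{Guessing the profile}
The tiles have no time to compute the profile, so they carry a guess. A \emph{parameter string of level $k$} consists of the numbers $a,K,k$ and an initial segment of some profile that starts with $s_0$. This segment must end at the index $\lceil\log\lambda_{k+1}\rceil$, where $\lambda_{k+1}$ is computed from the segment itself by \eqref{eq:param}. Such a string determines $h_k$, $N_k$, $h_{k+1}$, and the status of all entries on level $k$.

Fix an algorithm that prints the true profile. A parameter string $w'$ of level $k+1$ is a \emph{successor} of a string $w$ of level $k$ if it has the same $a$ and $K$, its segment extends that of $w$, and it agrees with all values printed by the algorithm in $k$ steps.

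Let $w_k$ be the string of level $k$ for the true profile. Then $w_{k+1}$ is a successor of $w_k$. Conversely, in an infinite chain of successors every guessed value is eventually compared with the true one. So \emph{the only infinite chain of successors that starts with $w_0$ is $w_0,w_1,w_2,\dots$}

\paragraph{Tiles}
Let $w$ be a parameter string of level $k$, and let $\pi$ be the text of a program specified below. A tile of the set $\tau(w)$ consists of
\begin{itemize}
\item a \emph{position} $p=(x,y)$, which is a cell of the block other than a slot;
\item a \emph{role} $\theta$;
\item if $p$ is interior, a \emph{message} $\rho=(j,b)$ with $0\le j<h_{k+1}$ and $b\in\{0,1\}$;
\item a \emph{bit} $\beta\in\{0,1\}$.
\end{itemize}
The \emph{index} of the tile is $i=x\bmod h_k$. These data must obey two rules.
\begin{itemize}
\item[(T1)] If $p$ is active, then $\theta\in\Theta(p)$. If $p$ is passive, then $\theta$ is the role prescribed in (L1) for $z=(\pi,w,\rho)$.
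\item[(T2)] If the entry $(y,i)$ is closed, then $\beta$ is its value. If it is open, $p$ is interior, and the number of the entry is $j$, then $\beta=b$.
\end{itemize}

The color of a face consists of $w$, the \emph{name} of this face of the cell $p$ in the grid $\Z^d/N\Z^d$, and the color of $\theta$ on this face. If the face separates two interior cells, its color also contains the message.

There is one exception. Suppose that $p$ is adjacent to a slot labeled $(p',\theta')$. Then the face turned to the slot is colored so as to match a tile placed in the slot with position $p'$, role $\theta'$, and (if $p'$ is interior) the same message $\rho$. We call such a face \emph{false}, and all other faces \emph{true}.

A tile has at most one false face, so it is determined by its colors and its bit. By \eqref{eq:bounds}, the colors of $\tau(w')$, for any successor $w'$ of $w$, can be encoded by strings of $q$ bits. We fix one such encoding.

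\paragraph{The program}
The program $\pi$ receives $z=(\pi,w,\rho)$, with $\rho=(j,b)$, and strings $c_1,\dots,c_{2d}$. It accepts if and only if, for some successor $w'$ of $w$, these strings are the colors of a tile of $\tau(w')$ with index $j$ and bit $b$.

The definition is not circular. The text $\pi$ is needed to check (T1), but the program reads this text from its input. It reads $w'$ from the colors, and $a$ and $K$ from $w$. By \eqref{eq:bounds} and (L4), $\mathcal U$ completes this computation in $m_k^{a_0}$ steps, where $a_0$ does not depend on $a$ and $K$ (recall that $a<K\le m_k$).

We choose $a\ge a_0$ large enough that the input fits in the computation zone. Then we choose $K>a$ so large that \eqref{eq:bounds} holds, $cq\le T\le N_k/c$, and $h_k<N_k/16$ for all $k$. By (L3), the last inequality has the following consequence.
\begin{itemize}
\item[($*$)] On every line of a block, the cells with $1\le x\le h_k$ are not slots, and their tiles have all possible indices.
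\end{itemize}

\begin{definition}
A configuration of the shift $X$ is a tiling of $\Z^d$ by $\tau(w_0)$ in which every cell also carries a word $u$ of level $0$. This word must be constant along each line, and a tile with index $i$ must have the bit $u(i)$.
\end{definition}

Clearly, $X$ is defined by finitely many local constraints. We write $\tau_k=\tau(w_k)$.

\subsection{The structure of configurations}

\begin{claim}\label{cl:rig}
Every tiling of $\Z^d$ by $\tau(w)$ splits uniquely into a grid of blocks in which each tile outside the slots stands at its own position. The tiles of a block that have a message all have the same one. Each slot holds a tile with the position and the role given by its label.
\end{claim}

\begin{proof}
Suppose that a tile has a false face. Its position lies in the \emph{ring} of $3^d-1$ passive cells around a slot $s$, labeled $(p,\theta)$. The name on a false face is always the name of a face of an active cell. So the name of a face between two ring cells is never shown falsely, and each ring tile forces its neighbors in the ring. The ring is connected, and therefore it is present in full. Its tiles have the same message.

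The cell inside the ring is surrounded by $2d$ false faces. We call it \emph{enclosed}. Its tile has a true face, so its position is $p$. The colors then force the role $\theta$ and, if $p$ is interior, the message of the ring. Since $p$ is active, this tile has no false faces.

Let the \emph{corrected position} of a cell be $s$ if it is enclosed as above, and the position of its tile otherwise. Two adjacent cells either meet along two true faces, and then neither is enclosed, or one of them is enclosed and the other is in its ring. In both cases their corrected positions differ modulo $N$ by the same unit vector as the cells themselves. This gives the grid of blocks. No tile has a slot as its position, so all slots are enclosed cells. Finally, the interior of a block with the slots removed is connected, and the message propagates through it.
\end{proof}

By (L1), every block of such a tiling represents a tile of $\tau(w')$ for some successor $w'$. The colors of this tile are shown at the ports, and its index and bit form the message of the block. Adjacent blocks represent matching tiles. Since colors contain $w'$, we get a tiling by a single set $\tau(w')$.

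We apply this repeatedly to a configuration of $X$. The resulting chain of successors is infinite, so it is the true chain. Thus, for every $k$, the configuration splits into cubes of side $L_k$, the \emph{macro-tiles of level $k$}. Each of them represents a tile of $\tau_k$, which we call its \emph{type}. A macro-tile of level $k+1$ is the \emph{father} of the $N_k^d$ macro-tiles of level $k$ that it contains. A bi-infinite row of macro-tiles of level $k$ in the direction of the lines is a \emph{beam} of level $k$.

A beam of level $0$ is a line, and it carries a word of level $0$. We say that a beam of level $k+1$ \emph{carries} the word $U$ if its sub-beam on each line $y$ of the block carries $U^y$. This word, if it exists, is determined by the words of level $0$ on any cross-section of the beam.

\begin{claim}\label{cl:words}
Every beam of level $k$ carries a word $u$, and each macro-tile with index $i$ in this beam has the bit $u(i)$.
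\end{claim}

\begin{proof}
For $k=0$ this is the definition of $X$. Take a beam of level $k+1$, and let $u_y$ be the words carried by its sub-beams. By ($*$) and (T2), $u_y(i)$ is the value of $(y,i)$ whenever this entry is closed. So $u_y=U^y$ for the word $U$ formed by the open entries.

Consider a macro-tile in this beam with index $j$ and bit $b$. Its children have the message $(j,b)$. Let $(y,i)$ be the open entry with number $j$. By ($*$), some interior child stands at its own position on the line $y$ and has index $i$. By (T2) we get $b=u_y(i)=U(j)$.
\end{proof}

The \emph{word} of a macro-tile is the word of its beam. The \emph{collar} of a macro-tile of level $k+1$ consists of the macro-tiles of level $k$ that touch it from outside, possibly only at a vertex.

\begin{claim}\label{cl:collar}
The type and the word of a macro-tile determine it as a pattern. For a positive level they also determine its collar.
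\end{claim}

\begin{proof}
We use induction on the level. The type of a father determines the message and the strings at the ports. By (L1) and Claim~\ref{cl:rig}, it therefore determines the positions, roles, and messages of all children. The word of the father determines their words, and hence their bits.

A macro-tile of the collar is on the border of its own father. So it has no message, and its position is known. By (L2), its role is either blank or determined by a color that its father shares with the given macro-tile. Its word is either one of the words $U^y$, where $U$ is the given word, or the zero word by (W2). Thus its type and word are determined.
\end{proof}

\begin{claim}\label{cl:nonempty}
The set $X$ is not empty.
\end{claim}

\begin{proof}
Call a finite box of matching tiles of $\tau_k$ \emph{consistent} if a word of level $k$ is attached to each of its lines, and the bit of each tile is the letter of this word at the index of the tile.

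Take a consistent box over $\tau_{k+1}$. Replace each tile, with word $U$, by a block. The message of the block is the index and the bit of the tile, the roles are given by (L1), and the slots are filled according to their labels. Attach the word $U^y$ to the line $y$, and choose the bits according to these words. Rule (T2) holds at the cells other than slots by the definition of $U^y$, and in the slots by \eqref{eq:sigma}. We obtain a consistent box over $\tau_k$.

The tile of $\tau_k$ with position $0$ and bit $0$, together with the zero word, is a consistent box. Descending to level $0$, we get a cube of side $L_k$ that satisfies the constraints of $X$. Since $k$ is arbitrary, the claim follows by compactness.
\end{proof}

\subsection{Minimality}

\begin{claim}\label{cl:all}
For every word $u$ of level $k$ and every $i<h_k$, each configuration of $X$ contains a macro-tile of level $k$ with word $u$ and index $i$.
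\end{claim}

\begin{proof}
Choose $r\ge k$ whose $h_k$ lowest binary digits are $u(0),\dots,u(h_k-1)$. In any beam of level $r+1$, the sub-beam on the line $(3,\dots,3)$ carries a word that starts with $u$. Applying (W1) $r-k$ times, we find a beam of level $k$ that carries $u$. By ($*$), all indices occur in it.
\end{proof}

\begin{claim}\label{cl:min}
The shift $X$ is minimal.
\end{claim}

\begin{proof}
Let $M$ be a macro-tile in some configuration. We show that every configuration contains a macro-tile with the same type and word.

Suppose that the father of $M$ has word $U$ and index $j$. Then the message of its block is $(j,U(j))$. By Claim~\ref{cl:all}, any other configuration contains a macro-tile $F$ of the same level as this father, with the same word and index, and hence with the same message.

If $M$ stands in a passive cell or in a slot of its father, then its type and word depend only on this cell, the message, and $U$. So the child of $F$ in the same cell has the same type and word.

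Otherwise $M$ stands in an active cell $p=(x,y)$ and has a role $\theta\in\Theta(p)$. Consider the child of $F$ in a slot labeled $(p,\theta)$. It has the same position, role, and message as $M$. Its word is $U^{\sigma(y)}$, which equals $U^y$ by \eqref{eq:sigma}. By Claim~\ref{cl:words}, it also has the same bit.

It remains to note that an admissible pattern of side at most $L_k$ is contained in a macro-tile of level $k+1$ together with its collar. By Claim~\ref{cl:collar}, this pattern occurs in every configuration.
\end{proof}

\subsection{Counting patterns}

Since $h_{k+1}\le N_k^Dh_k\le N_k^d$, the number of types on level $k$ satisfies
\begin{equation}\label{eq:types}
|\tau_k|\le4|\Theta|N_k^{2d}.
\end{equation}
By \eqref{eq:param}, $N_k\le L_k^{O(1)}$ for $k\ge1$. Below, a \emph{window} is a cube of side $n$ in a configuration, and $n$ is large.

\begin{claim}\label{cl:offset}
If $n\ge2L_k$, then $P_X(n)\ge L_k^d\,2^{h_k}$.
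\end{claim}

\begin{proof}
The pattern in a window determines its offset with respect to the grid of level $k$. Indeed, suppose that the offset is known on a level $j<k$. The window contains $3^d$ complete macro-tiles of level $j$ that form a cube, and we can read their types. These give the corrected position of the central one, and thus the offset on level $j+1$.

The window also contains a full cross-section of a beam of level $k$. By Claim~\ref{cl:all}, for each of the $L_k^d$ offsets the first such beam can carry any word.
\end{proof}

In particular, $X$ is infinite.

\begin{proof}[Proof of Theorem~\ref{th:construction}(i)]
Let $L_k\le n<L_{k+1}$. A window meets at most $2^d$ macro-tiles of level $k+1$. By the proof of Claim~\ref{cl:collar}, its pattern is determined by
\begin{itemize}
\item its offset with respect to the grid of level $k+1$;
\item the types of these macro-tiles;
\item the letters at the open entries of the beams of level $k$ that meet the window.
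\end{itemize}
By \eqref{eq:types}, the first two items take $O(\log n)$ bits. In each of the at most $2^D$ relevant beams of level $k+1$, the sub-beams that meet the window form a box of side at most $3n/L_k$. Its intersection with $Q$ is covered by at most $2^D$ dyadic subcubes of side at most $6n/L_k$. By (W3) and \eqref{eq:bounds}, each of them contains at most $G((6n)^D)$ open entries. Hence, by \eqref{eq:sub},
\[
\log P_X(n)\le O(\log n)+4^DG((6n)^D)=O\big(\log n+G(n^D)\big).
\]

For the lower bound, let $t$ be the largest power of two not exceeding $\min\{n/L_k,\,N_k-8\}$. Then $t\ge n/(4L_k)$. The beams of level $k$ with ranks below $t^D$ form a cube of side $t$, so their cross-sections fit in one window. They contain $G(t^D\lambda_k)$ open entries, and by Claim~\ref{cl:all} these entries take all possible values. Since $t^D\lambda_k\ge n^D/(2\cdot4^D)$, inequality \eqref{eq:sub} gives
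\[
\log P_X(n)\ge G(n^D)/(2\cdot4^D).
\]
Together with Proposition~\ref{p:necessary}(b), this proves~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:construction}(ii)]
If the differences $s_{j+1}-s_j$ are bounded, then $G(t')-G(t)=O(1+\log(t'/t))$ for $t'\ge t\ge1$. So $h_k=O(\log L_k)$ and $N_k=(\log L_k)^{O(1)}$ for $k\ge1$.

Let $2L_k\le n<2L_{k+1}$. Then $n\le L_{k+2}$, so every window is contained in a macro-tile of level $k+3$ together with its collar. Claims~\ref{cl:offset} and~\ref{cl:collar} give
\[
L_k^d\,2^{h_k}\le P_X(n)\le L_{k+3}^d\,|\tau_{k+3}|\,2^{h_{k+3}} .
\]
The ratio $L_{k+3}/L_k$ and the number $|\tau_{k+3}|$ are both $(\log n)^{O(1)}$. By \eqref{eq:bounds}, $h_k$ and $h_{k+3}$ are both equal to $G(n^D)+O(\log\log n)$. This proves~(ii).
\end{proof}

\section{Conclusion}

Theorem~\ref{th:main} describes the complexity of minimal SFTs up to a constant factor in the exponent. For polynomial growth our bounds are sharper, but they still leave a polylogarithmic factor. It comes from the coordinates stored in the macro-tiles, and we do not know whether it can be avoided.

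\begin{problem*}
For which real numbers $\alpha$ is there a minimal SFT on $\Z^2$ with $P_X(n)=\Theta(n^\alpha)$?
\end{problem*}

\appendix

\section{Proof of Proposition~\ref{p:necessary}}\label{a:necessary}

Part~(a) is known, see \cite{bj,hochman}. Part~(c) rests on the replacement argument of \cite{qt}; the case $m=1$ gives the known bound $d-1$ for the entropy dimension, cf.~\cite{gs}. We include the proofs for completeness.

(a) By compactness, the non-admissible patterns of an SFT can be enumerated, and the emptiness of a set defined by finitely many forbidden patterns is semi-decidable. Since $X$ is minimal, a pattern is admissible if and only if forbidding it makes $X$ empty. So the admissible patterns can be enumerated too, and $P_X$ is computable.

(b) Suppose that $P_X(n+1)=P_X(n)$. Then an admissible pattern of side $n+1$ is determined by its restriction to any one of the corner cubes of side $n$. Hence a configuration is determined by one pattern of side $n$, and $X$ is finite. So $P_X$ is strictly increasing, and $P_X(1)\ge2$.

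(c) Let the forbidden patterns fit in cubes of side $r$. The \emph{frame} of a cube is its boundary layer of thickness $r$. We claim that an admissible pattern on a cube is determined by its frame.

Suppose that two different admissible patterns $A$ and $B$ have the same frame. Order the cells of $\Z^d$ lexicographically, and compare patterns lexicographically with respect to this order. Assume that $B<A$. By minimality and compactness, for some $\ell$ every admissible pattern of side $\ell$ contains $A$. Take the least admissible pattern of side $\ell$, extend it to a configuration, and replace one copy of $A$ inside it by $B$. The frames agree, so no forbidden pattern appears. We get a smaller admissible pattern of side $\ell$, a contradiction.

For $r\le m\le n$, the frame of a cube of side $n$ is covered by $2d\lceil n/m\rceil^{d-1}$ cubes of side $m$. This gives the required inequality. The finitely many values $m<r$, and the case $n<r$, are absorbed by the constant, since $P_X(m)\ge2$.\qed

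\section{Proof of Lemma~\ref{l:layout}}\label{a:layout}

In this appendix, all constants depend only on $d$ and $\mathcal U$.

\textbf{The computation zone.}
Take a $T\times T$ square near the center of the block, parallel to the axes $x$ and $y_1$. Its cells are active. Their permitted roles are the standard tiles for the space-time diagram of $\mathcal U$, with the initial state in the first row, walls on the sides, and the accepting state in the last row. For a given input, the zone has one tiling if $\mathcal U$ accepts within $T$ steps, and none otherwise. The symbols of $z$ are supplied by emitters adjacent to the first row. The strings $c_1,\dots,c_{2d}$ are brought to another part of this row by wires.

\textbf{The wires.}
Each face of the block is joined to the zone by a bundle of $q$ parallel wires. A cell of a wire is active, and its permitted roles copy one bit along the wire. We give each bundle its own track in the roles, so bundles may cross each other and the zone. A wire meets the border only in its port, where it is perpendicular to the face.

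The bundles for the faces perpendicular to the axes $y_1,\dots,y_D$ start near the centers of these faces and stay within distance $O(T)$ of the hyperplane $x=N/2$. The ports on the faces $x=0$ and $x=N-1$ have $2\le y_1\le T$, and their other coordinates are close to $N/2$. From there, these two bundles climb to the center of the block as staircases of slopes $1$ and $-1$ in the plane of $x$ and $y_1$.

Every bundle consists of a bounded number of straight or staircase pieces. So we have (L1), (L2), and the corresponding part of (L4). Moreover, there is a constant $c_0$ such that every active cell or emitter $(x,y)$ satisfies
\begin{equation}\label{eq:fork}
|x-\xi|\le c_0T\quad\text{for some }\xi\in\{y_1,\;N/2,\;N-y_1\}.
\end{equation}

\textbf{The slots.}
Fix a line $y\in[2,N-3]^D$. There are at most $3^D$ lines $y'$ with $\sigma(y')=y$. Consider all tuples $(y',\xi,t,\theta)$, where $y'$ is such a line, $\xi\in\{y'_1,N/2,N-y'_1\}$, $|t|\le c_0T$, and $\theta\in\Theta$. Number them in the obvious way by integers $r=O(T)$. If the cell $p=(\xi+t,y')$ is active and $\theta\in\Theta(p)$, we put a slot labeled $(p,\theta)$ on the line $y$, at the coordinate
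\[
x=x_y+3^dr+3\sum_{j=1}^D3^{j-1}(y_j\bmod3).
\]
Here $x_y=\lceil N/16\rceil$ if $N/4\le y_1\le3N/4$, and $x_y=\lceil3N/8\rceil$ otherwise. By \eqref{eq:fork}, every pair $(p,\theta)$ gets a slot.

If $c$ is large, then $x_y\le x\le x_y+N/64$ for all slots on the line $y$. So the coordinate $x$ of a slot differs from each of $y_1$, $N/2$, and $N-y_1$ by at least $N/16$. By \eqref{eq:fork}, the cube of side $3$ around the slot contains no active cells and no emitters. This cube is clearly interior.

Suppose that the cubes around two slots intersect. Then their coordinates differ by at most $2$, so the slots have the same value of $x_y$. Their coordinates $x$ are congruent modulo $3$, and hence equal. It follows that they have the same $r$ and the same residues $y_j\bmod3$, so they coincide. This proves (L3). The formula for the slots can be inverted by elementary arithmetic, which completes the proof of (L4).\qed

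\end{document}
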